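\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\tau_{\mathrm{ext}}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The contact process with slow and static edges]{The contact process with slow and static edges on $\Z^d$:\\ the zero-speed limit and sharpness}
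\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the contact process on $\Z^d$, $d\ge2$, with edges that follow a dynamical percolation of density $p$ and speed $v$. Let $\lambda_c(p)$ be the critical infection rate in the static case $v=0$. We prove two results.
1. As $v\to0$, all limit points of the critical rate lie between the one-sided limits $\lambda_c(p+)$ and $\lambda_c(p-)$. This establishes a conjecture of Linker and Remenik on $\Z^d$ for all but countably many $p$.
2. The phase transition of the static model is sharp: for every $\lambda<\lambda_c(p+)$, the survival probability decays at least like a power of time, and the number of sites ever infected has a stretched exponential tail.
Both follow from a dichotomy that compares the time needed to cross a box with the lifetime of the rare regions inside it.
\end{abstract}

\maketitle

\section{Introduction}

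The contact process of Harris \cite{Har} is the basic model for the spread of an infection, and its phase transition on $\Z^d$ is well understood. The critical process dies out \cite{BG90}, and the transition is sharp: at every subcritical rate, the survival time and the range have exponential tails \cite{BG91}. Much less is known when the lattice is random. On a percolation cluster, rare dense regions hold the infection for a very long time, and physicists predict a Griffiths phase with power-law relaxation up to the critical curve \cite{Noe,VFM}. Rigorous work has produced sufficient conditions for survival or extinction \cite{BDS,Kle,NV}, limit theorems in a half-space or with uniformly supercritical rates \cite{CY,GaM}, and lower bounds on the relaxation time \cite{Dur}. We know of no published upper bound that reaches the critical curve of the diluted lattice.

Linker and Remenik \cite{LR} let the percolation itself evolve, with each edge resampled at rate $v$, and asked how the critical infection rate depends on $v$. They found its limit as $v\to\infty$, and showed that on $\Z$ it diverges as $v\to0$. For other graphs they conjectured that it converges, as $v\to0$, to the critical rate on the static percolation cluster \cite[Sec.~2.3]{LR}. On $\Z^d$, Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} proved this for subcritical percolation, where the limit is infinite. For supercritical percolation they showed that the critical rate stays bounded, which leaves its limit undetermined. Later work treats fixed speeds, including extinction at criticality \cite{SS} and survival slightly below the percolation threshold \cite{DM}.

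The two problems are tied together. An evolving environment keeps creating new rare regions, so slow updates could rescue a static process that dies out only weakly. To exclude this one needs quantitative estimates throughout the static subcritical phase. In this paper we prove such estimates, and we use them to show that the phase diagram of the slow model converges to the static one.

Section~\ref{sec:res} contains the statements, the idea behind them and the cases that remain open. Section~\ref{sec:proofs} contains the proofs.

\section{Setting and results}\label{sec:res}

\subsection{The CPDE on $\Z^d$}

Fix $d\ge2$. The \emph{contact process with dynamic edges} (CPDE) with parameters $(\lambda,v,p)$ is a pair $(\eta_t,\zeta_t)$. The environment $\zeta_0$ is a Bernoulli bond percolation on $\Z^d$ with density $p$, and afterwards each edge opens at rate $vp$ and closes at rate $v(1-p)$. The set $\eta_t\subseteq\Z^d$ consists of the infected sites. Each of them recovers at rate $1$ and transmits the infection at rate $\lambda$ across each open incident edge. Unless stated otherwise, $\eta_0=\{0\}$. We write $\P$ for the joint law, and set
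\[
\te=\inf\{t:\eta_t=\emptyset\},\qquad \cR=\bigcup_{t\ge0}\eta_t,\qquad
\lambda_0(v,p)=\inf\{\lambda:\P(\te=\infty)>0\}.
\]
The case $v=0$ is the \emph{static} or diluted contact process, and we put $\lambda_c(p)=\lambda_0(0,p)$. This function is non-increasing. It is infinite below the percolation threshold $p_c$ and finite above it.

\subsection{Main results}

The first result identifies the zero-speed limit.

\begin{theorem}\label{thm:slow}
For every $d\ge2$ and $p\in(0,1)$,
\[
\lambda_c(p+)\;\le\;\liminf_{v\to0}\lambda_0(v,p)\;\le\;\limsup_{v\to0}\lambda_0(v,p)\;\le\;\lambda_c(p-).
\]
In particular $\lim_{v\to0}\lambda_0(v,p)=\lambda_c(p)$ at every continuity point of $\lambda_c$, and hence for all but countably many $p$.
\end{theorem}

Thus, at every point $(\lambda,p)$ off the boundary of the static survival region, slow enough updates do not change the fate of the infection. The second result describes the interior of the static extinction region.

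\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $v=0$, $p\in(0,1)$ and $\lambda<\lambda_c(p+)$. There are $c,C>0$ such that, for all $t,n\ge1$,
\begin{enumerate}[label=(\alph*)]
\item $\P(\te>t)\le Ct^{-c}$;
\item $\sup_{s\ge0}\P(|\eta_s|\ge n)\le Ce^{-cn}$;
\item $\P(|\cR|\ge n)\le C\exp(-n^c)$.
\end{enumerate}
\end{theorem}

By (a) and additivity, an infection started from $N$ given sites dies out with high probability in a time polynomial in $N$.

\begin{remark}
The power law in (a) has the correct form when $\lambda$ exceeds the critical rate of the full lattice. Indeed, a fully open box of volume $C\log t$ has probability $t^{-C'}$, and it holds the infection for time $t$ \cite[Sec.~I.3]{Lig}. The usual differential inequalities for sharpness would also give a linear lower bound on the survival probability above criticality. Simulations suggest that such a bound is false here \cite{VFM}, and our route is different.
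\end{remark}

The idea is to compare two times in a box of size $L$. One is the time $T(L)$ needed to cross the box. The other is the lifetime of its best \emph{trap}, that is, of a region which holds the infection. A small increase in $p$ makes traps polynomially more frequent, so they infect one another unless their lifetime is much shorter than $T(L)$. If it is much shorter, then $\log T(L)$ is nearly additive and the process is strongly subcritical. This comparison works only if $\log T(L)$ grows fast enough. When it grows slowly, we show that a crossing passes through many traps of comparable lifetime, and that a small increase in $\lambda$ fuses them into one very deep trap.

\subsection{Exceptional densities and other graphs}

Because the argument increases both $\lambda$ and $p$, it does not settle the conjecture at a jump of $\lambda_c$. There is a jump at $p_c$. We expect no others, but we do not prove this. The proof also uses the reflections and the polynomial growth of $\Z^d$, so it does not cover general vertex-transitive graphs.

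\section{Proofs}\label{sec:proofs}

\subsection{Graphical representation}

We place independent Poisson processes of recovery marks on sites (rate $1$), arrows on ordered pairs of neighbors (rate $\lambda$), and resampling marks on edges (rate $v$). A \emph{path} moves forward in time, avoids recovery marks, and may follow arrows across open edges. Its \emph{diameter} is that of the set of sites it visits, in the sup norm $|\cdot|$. A set of sites, or a subgraph, \emph{lasts $t$} if it contains a path from time $0$ to time $t$. We write $\La_L(x)=\{y:|y-x|\le L\}$ and $\La_L=\La_L(0)$. A static environment is denoted by $\omega$ and its law by $\bP_p$. Constants $c,C$ depend only on $d$ and on the fixed rates and densities.

On a finite graph and a bounded time interval, the representation is a limit of independent oriented percolation models obtained by discretizing time. As in \cite{BG91}, inequalities for disjoint occurrence therefore apply to connection events. We need two. For increasing events $A_z,B_z$, van den Berg and Kesten \cite{BK} give
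\begin{equation}\label{eq:BK}
P\Big(\bigcup_zA_z\circ B_z\Big)\le(P\otimes P)\Big(\bigcup_zA_z\times B_z\Big).
\end{equation}
For $A$ increasing and $Q$ decreasing, Reimer's inequality \cite{Rei}, applied to $A$ and $Q\cap A$, gives
\begin{equation}\label{eq:reimer}
P\big(Q\cap(A\circ A)\big)\le P(A)\,P(Q\cap A).
\end{equation}
We also use that a finite-range dependent $\{0,1\}$-valued field with marginals close to $1$ dominates an i.i.d.\ field with density close to $1$ \cite{LSS}. Finally, for an event $E$ in a product space, $\Res_i(E)$ is the probability that resampling coordinate $i$ changes $\mathbf 1_E$.

\subsection{Proof of Theorems \ref{thm:slow} and \ref{thm:sharp}}

Both theorems follow from the next dichotomy, whose proof takes up the remaining subsections.

\begin{proposition}\label{prop:dich}
Let $0<\lambda<\lambda'$ and $p_c<p<p'<1$. At least one of the following holds.
\begin{enumerate}
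\item[(S)] There is $v_0>0$ such that the CPDE with parameters $(\lambda',v,p')$ survives for every $v\in[0,v_0]$.
\item[(E)] There are $0<\alpha<\beta<1$ and $c>0$ such that the static process at $(\lambda,p)$ satisfies, for large $L$,
\begin{gather}
\P\big(\La_L\text{ lasts }e^{L^\alpha}\big)\le L^{-c},\label{eq:E1}\\
\P\big(\La_L\times[0,e^{L^\beta}]\text{ contains a path of diameter}\ge L/2\big)\le e^{-L^c}.\label{eq:E2}
\end{gather}
\end{enumerate}
\end{proposition}

In the next two proofs, $p_0$ denotes the density in the statement of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $\lambda'>\lambda_c(p_0-)$ and put $p'=p_0$. Choose $p\in(p_c,p_0)$ and $\lambda$ with $\lambda_c(p)<\lambda<\lambda'$. Since (E) implies extinction at $(\lambda,p)$, (S) must hold. This is the upper bound.

For $p_0<p_c$ the lower bound is \cite[Thm.~1.1(i)]{HUVV}. Let $p_0\ge p_c$ and $\lambda<\lambda_c(p_0+)$. Choose $p_0<p<p'$ and $\lambda'$ with $\lambda<\lambda'<\lambda_c(p')$. Then (S) fails at $v=0$, so (E) holds.

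Consider the CPDE at $(\lambda,v,p_0)$ with $v$ small, and put $T=(p-p_0)/v$. The edges that are open at some time in $[kT,(k+1)T]$ form a percolation of density at most $p$. Take $L=2\lfloor(\log T)^{2/(\alpha+\beta)}\rfloor$, so that $e^{L^\alpha}\le T\le e^{L^\beta}$. For $x\in\frac L2\Z^d$, call the cell $(x,k)$ bad if $\La_L(x)\times[kT,(k+1)T]$ contains a path of duration $T$ or of diameter at least $L/2$. This has probability at most $2L^{-c}$. An infinite path that visits $\La_{L/2}(x)$ during $[kT,(k+1)T]$ makes $(x,k)$ bad.

Let $n=\lceil\log^2L\rceil$. For $m\ge1$, call the block $(x,m)$ bad if some cell $(x,k)$ with $mn\le k<(m+1)n$ is bad, or if some edge of $\La_L(x)$ is not resampled during $[(m-1)nT,mnT]$. This event is determined by the marks in $\La_L(x)\times[(m-1)nT,(m+1)nT]$. Its probability is at most $2nL^{-c}+CL^de^{-(p-p_0)n}$, which tends to $0$ with $v$. For small $v$ there is therefore no infinite connected set of bad blocks, and hence no infinite path.
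\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fewer than $n$ infected sites die out in one unit of time with probability at least $e^{-Cn}$. Splitting according to whether $|\eta_k|\ge n$ for half of the integers $0\le k<\lfloor t\rfloor$ gives
\begin{equation}\label{eq:time}
\P(\te>t)\le2\sup_s\P(|\eta_s|\ge n)+(1-e^{-Cn})^{\lfloor t\rfloor/2}.
\end{equation}
Taking $n=\lceil c\log t\rceil$ shows that (b) implies (a). If $p_0<p_c$, then (b) and (c) follow from the exponential tail of the open cluster of the origin. Otherwise, as above, (E) holds at some $p>p_0$.

Let $\varrho_n(q)$ be the probability, at density $q$, that the origin is ever infected when $\eta_0$ is a Bernoulli set $\Gamma$ of density $1/n$. We claim that $\varrho_n(p)\le Cn^{-c}$. Consider a path from $\La_L^c\times\{0\}$ to $(0,t)$. Put $L_j=2^jL$, and let $j\ge0$ be minimal with $t\le\exp(L_j^\beta)$. If the path is not contained in $\La_{L_j}$, the event in \eqref{eq:E2} occurs at scale $L_j$. If it is, then $j\ge1$ and the event in \eqref{eq:E1} occurs at that scale. Summing over $j$ gives $\varrho_n(p)\le|\La_L|/n+CL^{-c}$, and the claim follows.

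Next we adapt the ghost-field argument of Hutchcroft \cite{Hut}. The OSSS inequality \cite{OSSS}, whose proof applies to arbitrary independent coordinates, says that
\[
\Cov(\mathbf 1_A,\mathbf 1_B)\le\sum_i\delta_i\Res_i(A)
\]
whenever $B$ is decided by an algorithm that reads coordinate $i$ with probability $\delta_i$. Restrict the process to a finite box. Use one coordinate for each site (its recovery marks) and one for each edge (its state and its arrows). For $n\ge2$ take $A=\{|\eta_s|\ge n\}$ and $B=\{\eta_s\cap\Gamma\ne\emptyset\}$, with $\Gamma$ independent. Given $\Gamma$, decide $B$ by exploring paths backward from $\Gamma\times\{s\}$. By time reversal, the average over $\Gamma$ of each $\delta_i$ is at most $2\varrho_n(q)$, and $\P(B)\le\varrho_n(q)$. Also $\P(B\mid A)\ge\frac12$.

The term $\Res_e(A)$ of an edge is at most twice the probability that the state of $e$ is pivotal. If resampling a site destroys $A$, so does closing all its edges. Closing them one at a time shows that $\Res_x(A)\le C\sum_{e\ni x}\P(e\text{ is pivotal})$. Russo's formula now gives
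\[
\big(\tfrac12-\varrho_n(q)\big)\P(A)\le C\varrho_n(q)\,\frac{d}{dq}\P(A).
\]
Integrate, and let the box grow. For $p_0\le q<q'\le p$ and large $n$ we obtain, at density $q$,
\begin{equation}\label{eq:osss}
\sup_s\P(|\eta_s|\ge n)\le\exp\big(-c(q'-q)/\varrho_n(q')\big).
\end{equation}

Fix $p_1\in(p_0,p)$. At density $p_1$, the claim, \eqref{eq:osss} and \eqref{eq:time} give $\P(\te>t)\le C\exp(-(\log t)^c)$. Together with \eqref{eq:E2} this yields $\P(\cR\not\subseteq\La_L)\le C\exp(-L^c)$, which proves (c). Translation invariance then gives $\varrho_n(p_1)\le\E|\cR|/n\le C/n$, and a second use of \eqref{eq:osss} proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:dich}}

From now on $\lambda,\lambda',p,p'$ are fixed. Choose $\eps\in(0,\frac1{10})$ with $\lambda e^{6\eps}\le\lambda'$. For $\sigma\in[0,3\eps]$, let $P_\sigma$ be the law of the marks when arrows have rate $\lambda e^\sigma$ and recoveries have rate $e^{-\sigma}$. Up to a change of time scale, this is the contact process with rate $\lambda e^{2\sigma}$. We write $\P_{\sigma,p}=P_\sigma\otimes\bP_p$.

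For a finite subgraph $H$ of $\Z^d$, let $G^H_\sigma(x,y;t)$ be the $P_\sigma$-probability of a path in $H$ from $(x,0)$ to $(y,t)$. It is symmetric in $x$ and $y$, and
\begin{gather}
G^H_\sigma(x,z;s+t)\ge G^H_\sigma(x,y;s)\,G^H_\sigma(y,z;t),\label{eq:concat}\\
G^H_{\sigma+\gamma}(x,y;s)\ge G^H_\sigma(x,y;t)\qquad\text{if }|\log(s/t)|\le\gamma.\label{eq:warp}
\end{gather}
The second inequality follows by rescaling $[0,t]$ onto $[0,s]$.

We need three lemmas about an arbitrary finite subgraph $H$, whose proofs we defer. The first turns an unlikely connection into a shorter one that is fairly likely.

\begin{lemma}\label{lem:sausage}
There is $C_0$ with the following property. Let $\sigma\le2\eps$, $0<\gamma\le\eps$, $K\ge1$ and $k=C_0K/\gamma$. Suppose that $G^H_\sigma(x_0,y_0;t)\ge e^{-K}$.
\begin{enumerate}[label=(\alph*)]
\item If $t\ge k^2$, there are $x,y$ and $s\in[t/k,t]$ with $G^H_{\sigma+\gamma}(x,y;s)\ge1/(8k^2)$.
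\item If $|x_0-y_0|\ge4k$, the same bound holds for some $s\le t$ and $x,y$ with $|x-y|\ge|x_0-y_0|/(2k)$.
\end{enumerate}
\end{lemma}

The second finds, in a long-lived graph, a site to which the infection keeps returning for a much longer time.

\begin{lemma}\label{lem:trap}
There are $c,C$ such that the following holds for large $t$ and all $\sigma\le2\eps$, with $M(t)=\exp\big(c\log t/(\log\log t)^2\big)$. Suppose that $H$ has at most $\exp(\log^3t)$ sites and that $P_\sigma(H\text{ lasts }t)\ge\exp(-\log^3t)$. Then there is $x\in H$ such that:
\begin{enumerate}[label=(\alph*)]
\item with $P_{\sigma+\eps}$-probability at least $(\log t)^{-C}$, the process on $H$ started from $x$ has $x$ infected at some time in every interval of length $2t$ inside $[0,M(t)t]$;
\item $G^H_{\sigma+\eps}(x,x;s)\ge(\log t)^{-C}$ for all $s\in[Ct,M(t)t]$.
\end{enumerate}
\end{lemma}

The third fuses many such regions.

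\begin{lemma}\label{lem:merge}
Let $n$ be large, $\delta\ge n^{-1/12}$, $x\in H$ and $t>0$. Let $H_1,\dots,H_n$ be vertex-disjoint subgraphs of $H$, and let $S_i$ be a set of sites of $H_i$. Suppose that for each $i$:
\begin{enumerate}[label=(\roman*)]
\item with $P_\sigma$-probability at least $\delta$, some path in $H$ from $(x,0)$ to $(x,t)$ visits $S_i$;
\item $G^{H_i}_\sigma(z,z;s)\ge\delta$ for all $z\in S_i$ and $s\in[nt,2nt]$.
\end{enumerate}
Then $P_\sigma(H\text{ lasts }te^{\sqrt n})\ge\frac12$.
\end{lemma}

\subsubsection*{Crossing times}
Let $X(L,T)$ be the event that some path during $[0,T]$ starts in $\La_L$ and reaches distance $L$ from its starting site. It depends only on $\La_{2L}$. For a small $\delta_0=\delta_0(d)$, chosen in Lemma~\ref{lem:slow}, set
\[
T_\sigma(L)=\inf\{T:\P_{\sigma,p}(X(L,T))\ge\delta_0\},\qquad D_\sigma(L)=\log T_\sigma(L),\qquad D=D_0.
\]
Counting paths gives $T_\sigma(L)\ge cL$. Since $p>p_c$, with high probability there is an open crossing of length at most $CL$ \cite{AP}, and the infection follows it in time $CL$ with probability at least $e^{-C'L}$. Thus there is $L_0$ such that
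\[
\tfrac12\log L\le D_\sigma(L)\le D(L)\le CL\qquad(L\ge L_0).
\]
We put $D^*(L)=\max_{L_0\le r\le L}D(r)$.

By continuity, $X(L,T_\sigma(L))$ has probability exactly $\delta_0$. So with $\bP_p$-probability at least $\delta_0/2$, its conditional probability given $\omega$ is at least $\delta_0/2$. For such $\omega$, fix the end sites of the path and the integer parts of its end times by a union bound. Extending the path to integer times costs a constant factor, by the Harris inequality. We conclude that, with $\bP_p$-probability at least $\delta_0/2$,
\begin{equation}\label{eq:point}
G_\sigma^{\omega\cap\La_{2L}}(x,y;t)\ge T_\sigma(L)^{-C}\quad\text{for some }x\in\La_L,\ |y-x|=L,\ t\le T_\sigma(L)+1.
\end{equation}
In the other direction, long crossings are very unlikely to be fast.

\begin{lemma}\label{lem:slow}
Let $\ell\ge L_0$, $T=T_\sigma(\ell)$, and let $m$ be large. With $\bP_p$-probability at least $1-CN^de^{-m}$, for every $s\le cT$,
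\[
P_\sigma\big(\La_N\times[0,s]\text{ contains a path of diameter}\ge m\ell\big)\le CN^d(s/T)^{cm}.
\]
\end{lemma}

\begin{proof}
Call $z\in\ell\Z^d$ fast if the translate of $X(\ell,T)$ by $z$ has conditional probability above $\frac12$. This has $\bP_p$-probability at most $2\delta_0$. If $z$ is not fast, the translate of $X(\ell,s)$ has conditional probability at most $2s/T$, because disjoint time intervals are independent.

A path of diameter $m\ell$ produces translates of $X(\ell,s)$ at all points of a self-avoiding walk in $\ell\Z^d$ of length $m-3$. There are at most $CN^d(2d)^m$ such walks. From each one select $2m'$ points whose boxes $\La_{2\ell}(z)$ are disjoint, where $m'=\lfloor m/(4\cdot5^d)\rfloor$. The probability that some selection contains $m'$ fast points is at most $CN^d(4d)^m(2\delta_0)^{m'}$, which is at most $CN^de^{-m}$ if $\delta_0$ is small. If no selection does, the conditional probability in the lemma is at most $CN^d(2d)^m(2s/T)^{m'}$.
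\end{proof}

The last ingredient says that deep traps force survival. Put
\[
\psi(L)=\exp\big((\log\log L)^3\big),\qquad\varphi(L)=\exp\big((\log L)^{1/10}\big).
\]

\begin{proposition}\label{prop:deep}
There is $a\in(0,\frac1{10})$ such that, if \textup{(S)} fails, then for all large $L$
\[
\P_{2\eps,p}\Big(\La_{L^{1+a}}\text{ lasts }\exp\big(\psi(L)^2D^*(L)\big)\Big)\le L^{-a}.
\]
\end{proposition}

We prove it in Section~\ref{sec:deep}. Assume now that (S) fails. We derive (E) in three steps.

\subsubsection*{Step 1: $D/\varphi$ is unbounded}
Suppose instead that $D\le C\varphi$. Take $N$ large and set
\[
R=\big\lceil\exp\big((\log N)^{1/5}\big)\big\rceil,\qquad\xi=(\log N)^{-1/2},\qquad\ell_j=\lceil\sqrt N\rceil R^j,\qquad\sigma_j=\eps-j/\log N
\]
for $0\le j\le J=\lfloor(\log N)^{3/4}\rfloor$. Then $\ell_J\le N/2$ and $\sigma_J>0$. The numbers $D_{\sigma_j}(\ell_j)$ lie in $[1,C\varphi(N)]$, whereas $(1+\xi)^J\gg\varphi(N)$. So for some $j$, writing $\ell=\ell_j$, $\sigma=\sigma_j$ and $T=T_\sigma(\ell)$,
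\[
T_{\sigma_{j+1}}(R\ell)\le T^{1+\xi}.
\]
Here $\frac14\log N\le\log T\le C\varphi(N)$. In particular, every fixed power of $\log T$ is $R^{o(1)}$.

Let $m=\lceil\log^2T\rceil$ and $\rho=m\ell$. With $\bP_p$-probability at least $\delta_0/4$, the environment satisfies both \eqref{eq:point} for $(\sigma_{j+1},R\ell)$ and the conclusion of Lemma~\ref{lem:slow}. Fix such an $\omega$ and let $H=\omega\cap\La_N$. Lemma~\ref{lem:sausage}(b), with $K=C\log T$ and $\gamma=1/\log N$, provides $x,y$ and $t\le4T^{1+\xi}$ such that
\[
|x-y|\ge R^{1-o(1)}\rho,\qquad G^H_\sigma(x,y;t/2)\ge(\log T)^{-C}.
\]
Hence a round trip from $(x,0)$ through $(y,t/2)$ to $(x,t)$ has $P_\sigma$-probability at least $(\log T)^{-2C}$.

Let $s=cT$ with $c$ small. Let $S$ be the set of sites $z$ that satisfy conclusion (b) of Lemma~\ref{lem:trap} in the graph $H\cap\La_{2\rho}(z)$, with $s$ in the role of $t$. For every $u\in\La_N$, the graph $(H\cap\La_\rho(u))\setminus S$ lasts $s$ with $P_\sigma$-probability less than $\exp(-\log^3s)$. Otherwise that lemma would produce a site of $S$ in it. Combine this with Lemma~\ref{lem:slow} and take a union bound. Outside an event of probability $\exp(-c\log^2T)$, two things hold in each window $[is,(i+1)s]$ that meets $[0,t]$: all paths in the window have diameter less than $\rho$, and all paths that span the window visit $S$.

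Outside the exceptional event, the round trip therefore visits $S$ at a sequence of sites with gaps less than $2\rho$. The sequence starts within $\rho$ of $x$ and comes within $2\rho$ of $y$. So the trip visits each of the sets
\[
S_i=\{z\in S:10i\rho\le|z-x|\le(10i+2)\rho\},\qquad1\le i\le n:=\lfloor\sqrt R\rfloor.
\]
It also follows that $t\ge s$. Let $H_i$ be the part of $H$ within distance $2\rho$ of $S_i$. These graphs are disjoint. Moreover
\[
\log M(s)\ge c(\log N)^{-1/5}\log T\gg\xi\log T+\log R,
\]
so $[nt,2nt]\subseteq[Cs,M(s)s]$. Thus Lemma~\ref{lem:merge} applies at $\sigma+\eps\le2\eps$ with $\delta=(\log T)^{-C}$, and
\[
\P_{2\eps,p}\big(\La_N\text{ lasts }e^{\sqrt n}\big)\ge\delta_0/8.
\]
Since $\sqrt n\gg\psi(N)^2\varphi(N)$, this contradicts Proposition~\ref{prop:deep}.

\subsubsection*{Step 2: $D(L)\ge L^\theta$ for every $\theta<1$ and all large $L$}
Call $\ell$ a \emph{record} if it maximizes $D/\varphi$ on $[L_0,\ell]$. By Step~1 there are arbitrarily large records, and large records satisfy $D(\ell)\ge\varphi(\ell)$. We claim that for a large record $\ell$,
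\begin{equation}\label{eq:linear}
D(\ell')\ge c\,\frac{\ell'}{\ell}D(\ell)\qquad\text{whenever }\ell\log^2\ell\le\ell'\le\ell^{1+a/2}.
\end{equation}

Put $T=T_0(\ell)$ and $L=\lfloor\ell^{1-a/4}\rfloor$. Then $L^{1+a}\ge2\ell'$, and
\[
\psi(L)^2D^*(L)\le\psi(L)^2\frac{\varphi(L)}{\varphi(\ell)}D(\ell)\le\tfrac14D(\ell).
\]
By Proposition~\ref{prop:deep}, with $\bP_p$-probability $1-o(1)$ we have $P_0(\La_{2\ell'}\text{ lasts }T^{1/4})\le\frac12$. In that case the box lasts $s=\sqrt T$ with probability at most $2^{-\lfloor T^{1/4}\rfloor}$. Every path either spans an interval $[is,(i+1)s]$ or lies in an interval $[is,(i+2)s]$. So, by Lemma~\ref{lem:slow}, with $\bP_p$-probability $1-o(1)$,
\[
P_0\big(X(\ell',T')\big)\le(T'+1)\Big(2^{-\lfloor T^{1/4}\rfloor}+C(\ell')^dT^{-c\ell'/\ell}\Big).
\]
As $T$ exceeds every power of $\ell$ and $D(\ell)\le C\ell$, the right side is $o(1)$ when $\log T'=c'D(\ell)\ell'/\ell$ with $c'$ small. This proves \eqref{eq:linear}.

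Fix $\theta\in(0,1)$ and put $g(r)=D(r)/r^\theta$. Let $\ell_1=\lfloor\ell^{1+a/4}\rfloor$, and let $\ell^+$ maximize $D/\varphi$ on $[L_0,\ell_1]$. Then $\ell^+$ is a record, and $\ell^+>\ell$ by \eqref{eq:linear}. Since $\varphi(r)/r^\theta$ is eventually decreasing,
\[
g(\ell^+)\ge g(\ell_1)\ge2g(\ell).
\]
Iterating $\ell\mapsto\ell^+$ gives records along which $g\to\infty$. The intervals in \eqref{eq:linear} attached to consecutive ones overlap. Hence $g(L)\to\infty$.

\subsubsection*{Step 3: conclusion}
Apply Proposition~\ref{prop:deep} at scale $\lceil L^{1/(1+a)}\rceil$ and use $D^*(r)\le Cr$. This gives \eqref{eq:E1} with $\alpha=1-a/2$. Next let $\beta=1-a/3$ and $\ell=\lfloor L^{1-a/4}\rfloor$. Step~2 gives $D(\ell)\ge2L^\beta$, so Lemma~\ref{lem:slow} with $m=\lfloor L/(2\ell)\rfloor$ yields \eqref{eq:E2}. \qed

\subsection{Proof of Proposition \ref{prop:deep}}\label{sec:deep}

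We raise the density from $p$ to $p'$ for two purposes: to put a trap in most boxes of size $L$, and to connect neighboring traps cheaply. Both rest on the following fact, which is a special case of Lemma~\ref{lem:transl} below.

\begin{lemma}\label{lem:boost}
There is $c_1\in(0,1)$ such that the following holds for large $w$. If $A$ is an increasing event depending on finitely many edges and $\bP_p(A)\ge w^{-c_1}$, then the union of the translates of $A$ by the vectors of $\La_w$ has $\bP_{p'}$-probability at least $1-w^{-c_1}$.
\end{lemma}

Fix $a=c_1/(10d)$. For $b\ge1$, say that $x$ and $y$ are \emph{$b$-linked in $U$} if $G_0^{\omega\cap U}(x,y;t)\ge e^{-b}$ for some $t\le e^b$. We call $b$ the cost. By \eqref{eq:concat}, costs add when links are concatenated, and an open edge has bounded cost. The next lemma is proved in Section~\ref{sec:links}.

\begin{lemma}\label{lem:links}
Let $L$ be large and $h=\lceil\log^2L\rceil$. With $\bP_{p'}$-probability at least $1-1/L$, any two sites of $\La_L$ whose open clusters have diameter larger than $h$ are $\psi(L)D^*(L)$-linked in $\La_{2L}$.
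\end{lemma}

Suppose that the bound in Proposition~\ref{prop:deep} fails for arbitrarily large $L$. We must prove (S). For such an $L$ put
\[
N=\lfloor L^{1+a}\rfloor,\qquad b=\psi(L)D^*(L),\qquad t=e^{\psi(L)b},\qquad K=e^{10b}.
\]
All infection processes in this subsection run under $P_{3\eps}$.

\subsubsection*{Step 1: traps are everywhere}
Call a site \emph{active} during an interval if it is infected at some time in every subinterval of length $2t$. Given a graph $H$ and $x\in H$, let $\pi_r(A)$ be the probability that $x$ is active during $[0,r]$ for the process on $H$ started from $A\cap H$. Write $u(r)=\pi_r(\{x\})$.

With $\bP_p$-probability at least $L^{-a}/2$, Lemma~\ref{lem:trap} applies to $H=\omega\cap\La_N$. Since $\log t\le L^2$, it gives a site with $u(M(t)t)\ge L^{-C}$. Moreover $\log M(t)\ge\psi(L)b/\log^3L\gg b\log^2L$. By the pigeonhole principle, one of the values $r=2tK^j$ with $1\le j\le\log^2L$ satisfies
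\begin{equation}\label{eq:trap}
u(Kr)\ge e^{-b}\quad\text{and}\quad u(Kr)\ge(1-\nu)u(r),\qquad\text{where }\nu=C/\log L.
\end{equation}
Fix the value of $r$ for which this is most likely. Call $x$ a \emph{trap} if \eqref{eq:trap} holds for some subgraph $H$ of $\omega\cap\La_{2N}(x)$. This is an increasing property of $\omega$.

By a union bound, $\La_{L/8}$ contains a trap with $\bP_p$-probability at least $L^{-(d+2)a}$. By Lemma~\ref{lem:boost}, $\La_{L/4}$ contains one with $\bP_{p'}$-probability at least $1-CL^{-c_1}$. The cluster of a trap has diameter larger than $h$. Indeed, on a smaller cluster the process dies in each unit of time with probability at least $e^{-Ch^d}$, and $b\gg h^d$.

For $i\in\Z^2\times\{0\}^{d-2}$, call the environment \emph{good at $i$} if two things hold for every $z\in\lfloor L/4\rfloor\Z^d\cap\La_{2N}(Ni)$: the box $\La_{L/4}(z)$ contains a trap, and the translate by $z$ of the event in Lemma~\ref{lem:links} occurs. This depends only on $\La_{5N}(Ni)$ and has $\bP_{p'}$-probability $1-o(1)$. Choose a trap $x_i\in\La_{L/2}(Ni)$ and its graph $H$ by a fixed local rule. Put $s=Kr/3$, and call a set $A$ \emph{ready at $i$} if $\pi_s(A)\ge1-\sqrt\nu$ for this trap.

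\subsubsection*{Step 2: readiness spreads}
Let the environment be good at $i$, let $\eta_0$ be ready at $i$, and let $i'$ be a neighbor of $i$. We claim that $\eta_s$ is ready at $i'$ with probability $1-o(1)$, even for the process restricted to $\La_{5N}(Ni)$.

There are traps $x_i=y_0,y_1,\dots,y_q=x_{i'}$, with $q\le L$, such that consecutive ones are $b$-linked. Divide $[0,s]$ into rounds of length $4t$. Call $(n,k)$ a \emph{miss} if $y_{n-1}$ is infected at some time in round $k$ while $y_n$ is healthy throughout round $k+1$. Whenever $y_{n-1}$ is infected, there is conditional probability at least $e^{-2b}$ that $y_n$ becomes infected within time $t$ and then stays active for time $3s$. In that case $n$ has no miss from that round on. A miss $(n,k)$ is known by the end of round $k+1$. So the strong Markov property bounds the expected number of misses by $2qe^{2b}$.

With probability $1-o(1)$, then, there are at most $e^{3b}$ misses and $y_0$ is infected in every round. If $y_q$ is healthy throughout a round $k\ge q$, one of the pairs $(q-j,k-j-1)$ is a miss. Hence $y_q$ is infected in all but $q+e^{3b}$ rounds. In particular, it is infected at $e^{9b}$ successive stopping times in $[0,s/2]$ that are at least $r$ apart.

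From each of these times, run the process on the graph of $y_q$, started from $y_q$ alone, for time $r$. Let $A$ be the resulting set. By \eqref{eq:trap} and the Markov property,
\[
E\big[1-\pi_{2s}(A);\ y_q\text{ is active during the run}\big]\le u(r)-u(3s)\le\nu u(r).
\]
So each run produces $\pi_{2s}(A)\ge1-2\nu$ with probability at least $u(r)/2\ge e^{-b}/2$. With probability $1-o(1)$ some run succeeds before time $s$. Given the past at the first success, $1-\pi_s(\eta_s)$ has mean at most $2\nu$. Markov's inequality proves the claim.

\subsubsection*{Step 3: comparison with oriented percolation}
Let the environment have density $p'$ and speed $v$. We use the block $i=(i_1,i_2)\in\N^2$ only during $[ms,(m+1)s]$, where $m=i_1+i_2$. Call $i$ \emph{usable} if $\zeta_{ms}$ is good at $i$ and no edge of $\La_{5N}(Ni)$ is resampled during this interval. Distant blocks involve disjoint sets of edges, so the field of usable blocks has a bounded range of dependence, whatever $v$ is. Its density is close to $1$ if $L$ is large and $0\le v\le v_0(L)$.

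Condition on $\zeta$ and on the process up to time $ms$. By Step~2, each usable ready block of generation $m$ makes both $i+e_1$ and $i+e_2$ ready at time $(m+1)s$ with probability $1-o(1)$. These events also have a bounded range of dependence. Apply \cite{LSS} to each generation and to the usable field. It follows that the ready blocks dominate a supercritical oriented percolation.

By Step~2 some set is ready at the origin when the environment is good there, and so the fully infected box $\La_{5N}$ is. The process thus survives from a finite set, and by additivity and translation invariance also from one site. Since $\lambda e^{6\eps}\le\lambda'$, rescaling time gives (S). \qed

\subsection{Proof of Lemma \ref{lem:links}}\label{sec:links}

We steer the crossings in \eqref{eq:point} by reflections, as in \cite{GM}. We then fill the gaps between them with crossings at smaller scales, in the spirit of the bridges of \cite{DGRS}.

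Let $\ell\le L/2$ be large and $w=\lceil\ell^{1-a}\rceil$. For $u,z\in w\Z^d$, let $\mathcal L(u,z)$ be the event that some site of $\La_{3w}(u)$ is $CD^*(L)$-linked in $\La_{8\ell}(u)$ to some site of $\La_{3w}(u+z)$. For $r\in w\Z\cap[\ell,2\ell]$, use \eqref{eq:point} at scale $r$. Fix $x$ and $y-x$ to precision $w$ by a union bound, which leaves probability at least $c\ell^{-2da}$. By symmetry and Lemma~\ref{lem:boost}, there is $z_r\in w\Z^d$ with first coordinate $r$ and $|z_r|\le 2\ell$ such that
\[
\bP_{p'}\big(\mathcal L(0,z_r)\big)\ge1-w^{-c_1}.
\]
The same bound holds for every vector in the set $\mathcal Z$ of images of the $z_r$ under lattice symmetries.

Adding $z_r$ to its reflection in the last $d-1$ coordinates gives $2re_1$. Differences of these vectors give every multiple of $2we_1$ of length at most $\ell$. So every vector of $2w\Z^d$ of length at most $5\ell$ is a sum of a bounded number of elements of $\mathcal Z$.

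Call $x\in\ell\Z^d$ \emph{passable} if $\mathcal L(u,z)$ holds for all $z\in\mathcal Z$ and all $u\in w\Z^d\cap\La_{C\ell}(x)$. This fails with probability at most $C\ell^{(d+1)a}w^{-c_1}=o(1)$. If $x$ is passable, any two sites of $\La_{2\ell}(x)$ are joined by a bounded number of links, with gaps of size at most $Cw$ before, between and after them.

We use three standard facts about a supercritical bond percolation and its infinite cluster $\cC$ \cite{AP,Gri,GM}. With probability at least $1-L^{-2}$:
\begin{itemize}
\item every site of $\La_{3L}$ is within distance $h$ of $\cC$;
\item every finite cluster meeting $\La_{3L}$ has diameter at most $h$;
\item any $x,y\in\cC\cap\La_{3L}$ are joined by an open path of length at most $C(|x-y|+h)$.
\end{itemize}
We apply them to $\omega$, and also at each scale $\ell_j=h^{2j}\le L/2$, $j\ge1$. By \cite{LSS}, the passable points of $\ell_j\Z^d$ contain the infinite cluster $Z_j$ of a Bernoulli bond percolation of density $p'$ on that lattice. With probability at least $1-1/L$, the three facts hold for $\omega$ and, in units of $\ell_j$, for every $Z_j$. We work on this event. The endpoints of the links used below have clusters of diameter larger than $h$, so they lie in $\cC$.

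For $1\le r\le L/h^4$, let $f(r)$ be the least cost at which all pairs $x,y\in\cC\cap\La_{2L-h^4r}$ with $|x-y|\le r$ are linked in $\La_{2L}$. Open paths give $f(r)\le Ch^2$ for $r\le h^2$. For larger $r$, let $\ell_J\le r<\ell_{J+1}$ and take such a pair.

For $1\le j\le J$, the first fact provides $x_j\in\cC$ with $|x_j-x|\le Ch\ell_j$ that lies within $\ell_j$ of $Z_j$ and, if $j\ge2$, within $\ell_{j-1}$ of $Z_{j-1}$. Choose $y_j$ in the same way. An open path links $x$ to $x_1$ at cost $Ch^3$. A path of at most $Ch^3$ points of $Z_j$ leads from near $x_j$ to near $x_{j+1}$. The same holds on the side of $y$, and a path of at most $Ch^3$ points of $Z_J$ leads from near $x_J$ to near $y_J$.

Pick a site of $\cC$ near each of these passable points. We obtain a chain from $x_1$ to $y_1$ of at most $h^4$ links, all within distance $Ch^3r$ of $x$. Its gaps have endpoints in $\cC$ and size at most $r^{1-a/2}$. Therefore
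\[
f(r)\le h^5\big(D^*(L)+f(r^{1-a/2})\big).
\]
After $O(\log\log L)$ iterations, $f(L/h^4)\le\exp(C(\log\log L)^2)D^*(L)$. Any two sites of $\cC\cap\La_L$ are joined by $Ch^4$ steps of length at most $L/h^4$ inside $\cC\cap\La_L$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:sausage}}

We cut the connection into the doubly connected pieces (``sausages'') of Menshikov's argument; see \cite[Sec.~5.2]{Gri}. At a suitable parameter there are few pieces, so one is long. We then show that the endpoints of a long piece must be likely to be connected.

Let $E$ be the event that there is a path from $(x_0,0)$ to $(y_0,t)$. On $E$, a \emph{cut point} is a space-time point lying on all such paths. Let $\Pi$ be the total length of the set of cut points, and let $Y$ be the number of pivotal arrows. Russo's formula reads
\[
\frac{d}{d\sigma}\log P_\sigma(E)=E_\sigma\big[Y+e^{-\sigma}\Pi\mid E\big].
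\]
This is at most $K/\gamma$ at some parameter in $[\sigma,\sigma+\gamma]$. We work at that parameter.

A \emph{cut vertex} is a cut point that is the tail or head of an arrow, or one of the two endpoints. If an end of a non-pivotal arrow is a cut point, it remains one when the arrow is removed. By the Mecke formula, the conditional mean number of such ends is at most $C\,E[\Pi\mid E]$. So if $C_0$ is large, then with conditional probability at least $\frac12$ we have $\Pi<k$ and fewer than $k$ cut vertices.

In that case two consecutive cut vertices are \emph{far apart}. In (a) this means that their times differ by at least $t/k$, and in (b) that their sites are at distance at least $|x_0-y_0|/k$. They cannot be joined by a single arrow or by a segment of cut points, since $t/k\ge k>\Pi$ in (a) and the distance is at least $4$ in (b). By Menger's theorem they are joined by two internally disjoint paths. The first is thus the tail of an arrow and the second is a head.

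Call a pair consisting of a tail and a later head \emph{admissible} if they are far apart, the tail is among the first $k$ cut vertices, and the head is among the last $k$. Let $V$ count admissible pairs, and let $V'$ count those joined by two internally disjoint paths. Then
\begin{equation}\label{eq:VV}
E[V]\le k^2P(E),\qquad E[V']\ge\tfrac12P(E).
\end{equation}

We compare these means by the Mecke formula. Add an arrow $x\to x'$ at time $s$ and an arrow $y'\to y$ at time $s'>s$, and condition on the marks outside $(s,s')$. Let $A$ be the set reached from $(x_0,0)$ just before time $s$. Let $B$ be the set from which $(y_0,t)$ is reached just after time $s'$. For paths from time $s$ to time $s'$, define
\[
F=\big\{\{x,x'\}\to\{y,y'\}\big\},\qquad
Q=\big\{A\setminus\{x\}\not\to B\cup\{y'\},\ \ A\cup\{x'\}\not\to B\setminus\{y\}\big\}.
\]
The points $(x,s)$ and $(y,s')$ are both cut vertices exactly when $x\in A$, $y\in B$ and $Q\cap F$ occurs. Their ranks, counted from the start and from the end respectively, are then determined by the conditioning. A double connection between them requires $F\circ F$.

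Let $g$ be the supremum of $G^H_{\sigma+\gamma}$ over the triples allowed in the conclusion of the lemma. Then $P(F)\le4g$ for a pair that is far apart, and \eqref{eq:reimer} gives $E[V']\le4g\,E[V]$. By \eqref{eq:VV}, $g\ge1/(8k^2)$. \qed

\subsection{Proof of Lemmas \ref{lem:boost} and \ref{lem:trap}}

Both follow from a sharp threshold for unions of translates. For an event $E$ in a product of standard Borel probability spaces, let $q_i$ be its conditional probability given all coordinates but the $i$th. Its entropy influence is
\[
\Inf_i(E)=E\big[-q_i\log q_i-(1-q_i)\log(1-q_i)\big].
\]
Since $\Res_i(E)=E[2q_i(1-q_i)]$, we have $\Res_i\le\Inf_i\le C\sqrt{\Res_i}$. Keller's form \cite[Sec.~3.1]{Kel} of the theorem of Bourgain, Kahn, Kalai, Katznelson and Linial states that, for a universal $c>0$,
\begin{equation}\label{eq:keller}
\sum_i\Inf_i(E)\ge c\,P(E)(1-P(E))\log\frac1{\max_i\Inf_i(E)}.
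\end{equation}
We make the influences small by averaging over translates, a device related to the one in \cite{BKS}.

\begin{lemma}\label{lem:transl}
Let $(\mu_u)_{u\in[0,\gamma]}$ be product measures, invariant under a group of translations that acts freely on the coordinates. Let $A$ depend on finitely many coordinates, with $\mu_0(A)\ge\delta$. Let $A_1,\dots,A_w$ be its images under distinct translations, and put $F=w^{-1}\sum_j\mathbf 1_{A_j}$. Suppose that for $E=A$ and for every $E=\{F>\theta\}$, the function $\mu_u(E)$ is smooth and non-decreasing, and
\begin{equation}\label{eq:russo}
\sum_i\Inf_i(E)\le\kappa\,\frac{d}{du}\mu_u(E)+\frac1w.
\end{equation}
If $w$ is large and $\min(\delta,\gamma/\kappa)\ge w^{-1/4}$, then
\[
\mu_\gamma\Big(\bigcup_jA_j\Big)\ge1-w^{-1/2}-2\delta^{-1}w^{-c\gamma/\kappa}.
\]
\end{lemma}

\begin{proof}
Resampling coordinate $i$ changes $F$ in mean absolute value by at most $w^{-1}\sum_j\Res_i(A_j)\le w^{-1}\sum_{i'}\Inf_{i'}(A)$. Therefore
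\[
\max_i\Res_i(\{F>\theta\})\le\mu_u\big(|F-\theta|\le w^{-1/2}\big)+w^{-1/2}\Big(\kappa\frac{d}{du}\mu_u(A)+1\Big).
\]
The average of the right side over $\theta\in(0,\delta/2)$ and $u\in(0,\gamma)$ is at most $6w^{-1/4}$. So for some $\theta$, the event $E=\{F>\theta\}$ has $\max_i\Inf_i(E)\le w^{-1/9}$ for a set of $u$ of measure at least $\gamma/2$.

Note that $\mu_0(E)\ge\delta/2$ and $E\subseteq\bigcup_jA_j$. We may assume that $\mu_\gamma(E)<1-w^{-1/2}$. On the above set of $u$, \eqref{eq:keller} and \eqref{eq:russo} then give
\[
\frac{d}{du}\log\frac{\mu_u(E)}{1-\mu_u(E)}\ge\frac c\kappa\log w.
\]
Integrating proves the lemma.
\end{proof}

For Bernoulli percolation, \eqref{eq:russo} holds with $\kappa=1$ by Russo's formula. This proves Lemma~\ref{lem:boost}. For Lemma~\ref{lem:trap} we translate in time, so we first verify \eqref{eq:russo} for the Poisson marks.

\subsubsection*{Influences of the marks}
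Cut time into slabs of a small constant length $\Delta$. A coordinate, or \emph{cell}, consists of the marks of one site or one ordered edge in one slab. Let $N_i$ be the number of marks in cell $i$. The arrows of a slab partition the sites into clusters, and we let $J_i$ be the number of marks in the cluster of cell $i$. Choose $\Delta$ so small that $E[N_i]\le\frac12$ and $J_i$ has an exponential tail.

Let $E$ be an increasing function of the connections in $H$ between points at times in $\Delta\Z\cap[-t^2,t^2]$. Consider an arrow cell $i$, and let $E_i$ be the event that $E$ holds but fails when the cell is emptied. If $E$ holds with the cell empty, then $q_i=1$. Hence
\[
\Inf_i(E)\le E\big[\log(e/q_i);E_i\big].
\]
Let $g$ be the smallest gap among the times of the marks in the cluster and the two ends of the slab. On $E_i$, any content of the cell that has a mark within $g/3$ of each present mark also yields $E$. So $q_i\ge(cg)^{N_i}$.

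The event $E_i$ is determined by the numbers of marks in the cells and by their order within each cluster. Given these data, the times in the cluster are uniform order statistics, so $\log(\Delta/g)$ has conditional mean at most $C\log(1+J_i)$. Truncating at $J_i=\log^4t$ gives
\[
\Inf_i(E)\le C\log\log t\cdot E[N_i;E_i]+e^{-c\log^4t}.
\]
Since $N_i\ge1$ on $E_i$ and $E[N_i]\le\frac12$, conditioning on the other cells shows that $E[N_i;E_i]\le2\Cov(N_i,\mathbf 1_E)$. Recovery cells are treated in the same way, with $E^c$ in place of $E$. Finally $\frac d{d\sigma}P_\sigma(E)=\sum_i|\Cov(N_i,\mathbf 1_E)|$, and there are at most $Ct^2\exp(\log^3t)$ cells. So \eqref{eq:russo} holds with $\kappa=C\log\log t$ for every $w\le t^2$.

\subsubsection*{Doubling the lifetime}
A union bound gives $G^H_\sigma(x_0,y_0;t)\ge\exp(-3\log^3t)$ for some pair of sites. By Lemma~\ref{lem:sausage}(a), symmetry and \eqref{eq:concat}, there are a site $x$ and a time $t_1\in[ct/\log^3t,2t]$ such that
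\[
G^H_{\sigma+\eps/4}(x,x;t_1)\ge\delta:=(\log t)^{-C}.
\]
By \eqref{eq:warp}, the same bound holds at $\sigma+\eps/2$ for all times in $[e^{-\eps/4}t_1,t_1]$. Let $n_0\Delta,\dots,(n_0+w)\Delta$ be the grid times in this interval, so that $\sqrt t\le w\le n_0/2$. Put $m=\lceil\delta w/2\rceil$.

Write $i\Rightarrow i'$ if there is a path from $(x,i\Delta)$ to $(x,i'\Delta)$ that is at $x$ at a sequence of grid times with gaps at most $2t$. Let $J=\lfloor c'\log t/(\log\log t)^2\rfloor$ with $c'$ small, and $\gamma=\eps/(4J)$. We construct integers $n_1,\dots,n_J$ such that the events
\[
A_j=\big\{0\Rightarrow i\text{ for at least $m$ values }i\in[n_j,n_j+(j+1)w]\big\}
\]
satisfy
\begin{equation}\label{eq:Aj}
P_{\sigma+\eps/2+j\gamma}(A_j)\ge\frac{\delta}{8(j+1)}.
\end{equation}
For $j=0$ this holds because the expected fraction of points reached is at least $\delta$.

Assume \eqref{eq:Aj} for $j$. The event $A_j$ is independent of its time reversal, so their intersection has probability at least $(\log t)^{-C}$. Apply Lemma~\ref{lem:transl} to the translates of this intersection by $1,\dots,w$ slabs. Since $(\gamma/\kappa)\log w\ge(c/c')\log\log t$, for small $c'$ one of the translates occurs with probability at least $\frac12$ at the next parameter.

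When it does, there are $m$ points $i\in[-n_j-(j+1)w,-n_j+w]$, each of which satisfies $i\Rightarrow i'$ for $m$ points $i'\in[n_j,n_j+(j+2)w]$. Some fixed $i$ therefore has this property with probability at least
\[
\frac{m}{2((j+2)w+1)}\ge\frac{\delta}{8(j+2)}.
\]
Setting $n_{j+1}=n_j-i$ completes the induction.

The construction gives $2n_j-w\le n_{j+1}\le2n_j+(j+1)w$. Hence $n_j\ge2^{j-1}n_0$, $n_j\ge(j+1)w$ and $n_{j+1}\le3n_j$. In particular all events used lie in the time window $[-t^2,t^2]$, and $n_J\Delta\ge M(t)t$ if the constant in $M$ is small. Part (a) now follows from \eqref{eq:Aj} with $j=J$.

For (b), \eqref{eq:Aj} provides times $s_j\in[n_j\Delta,2n_j\Delta]$ with $G^H_{\sigma+3\eps/4}(x,x;s_j)\ge(\log t)^{-C}$. They satisfy $s_0\le4t$, $s_{j+1}\le6s_j$ and $s_J\ge M(t)t$. Given $s\in[Ct,M(t)t]$, choose $j$ with $8/\eps\le s/s_j\le48/\eps$. Concatenate $\lfloor s/s_j\rfloor$ returns of length $s_j$ and apply \eqref{eq:warp}. \qed

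\subsection{Proof of Lemma \ref{lem:merge}}

The graphs $H_i$ store the infection independently of one another, and $x$ repeatedly refills them and is reinfected by them. For a set $Z$ of sites, write $\|Z\|$ for the number of $i$ such that $Z\cap S_i\ne\emptyset$.

We begin with an estimate for the storage. Fix a time $s$. Let $\tau_1,\dots,\tau_n$ be stopping times, each either infinite or in $[s-2nt,s-nt]$, and let $z_i\in S_i$ be known at time $\tau_i$. Let $\chi_i$ indicate that $\tau_i<\infty$ and that there is a path in $H_i$ from $(z_i,\tau_i)$ to $(z_i,s)$. We claim that
\begin{equation}\label{eq:store}
P_\sigma\Big(\#\{i:\tau_i<\infty\}\ge y,\ \sum_i\chi_i\le\delta y/4\Big)\le e^{-\delta y/4}.
\end{equation}
Let $(\mathcal F_u)$ be the natural filtration. Define $M_i(u)=1$ for $u<\tau_i$, and $M_i(u)=E[e^{-\chi_i}\mid\mathcal F_u]/E[e^{-\chi_i}\mid\mathcal F_{\tau_i}]$ afterwards. These are bounded martingales of finite variation, and $M_i$ jumps only at marks of $H_i$. Their product is therefore a martingale. By (ii) each denominator is at most $e^{-\delta/2}$, so Markov's inequality gives \eqref{eq:store}. The same bound holds with time reversed.

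Let $W$ be the set of sites infected during $[0,t]$ by the process started from $x$, and let $W'$ be an independent copy. Split the path in (i) at a visit to $S_i$ and reverse its second part. By \eqref{eq:BK}, $W\cap W'$ meets $S_i$ with probability at least $\delta$. Hence $P(\|W\cap W'\|\ge\delta n/2)\ge\delta/2$. Call a set $Z$ \emph{rich} if
\[
P\big(\|W\cap Z\|\ge\delta n/2\big)\ge\delta/4.
\]
Then $W'$ is rich with probability at least $\delta/4$. Let $W_j$ be the set of sites visited during $[(j-1)t,jt]$ by the paths that end at $(x,jt)$. These sets are independent copies of $W$. Call $j$ rich if $W_j$ is.

Run the process on $H$ with $x$ held infected up to time $(3n+1)t$. For $j\ge3n+2$, let $B_j$ be the event that $j$ is rich and $x\notin\eta_{jt}$, although $x\in\eta_{j't}$ for at least $\delta n/8$ indices $j'\in[j-3n-1,j-2n-2]$. We bound $P_\sigma(B_j)$ in two stages, separated by the time $s=(j-n-1)t$.

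First condition on a rich value $W_j=Z$, which is independent of the marks before $s$. Each index $j'$ with $x\in\eta_{j't}$ starts a fresh copy of $W$. Given $\delta n/8$ such attempts, the infection visits $Z\cap S_i$ during $[s-2nt,s-nt]$ for at least $\delta n/2$ values of $i$, except with probability $(1-\delta/4)^{\delta n/8}$. Apply \eqref{eq:store} to the first such visits. Up to an event of probability $2e^{-c\delta^2n}$, the event $B_j$ thus implies
\[
\|\eta_s\cap W_j\|\ge\delta^2n/8.
\]

Next condition instead on $\eta_s$, and explore backward from $(x,jt)$. Apply \eqref{eq:store} to the first visits of this exploration to the sets $\eta_s\cap S_i$ within time $t$. Any $\chi_i=1$ yields a path from $\eta_s\times\{s\}$ to $(x,jt)$. So the probability that $\|\eta_s\cap W_j\|\ge\delta^2n/8$ and $x\notin\eta_{jt}$ is at most $e^{-\delta^3n/32}$. Altogether,
\[
P_\sigma(B_j)\le3\exp(-cn^{3/4}).
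\]

A given run of $n$ consecutive indices contains at least $\delta n/8$ rich ones, except with probability $e^{-c\delta n}$. So with probability at least $\frac12$, every such run up to index $2e^{\sqrt n}$ does, and no $B_j$ occurs up to that index. By induction, $x\in\eta_{jt}$ for every rich $j\le2e^{\sqrt n}$. Since $x$ was released at time $(3n+1)t$, there is a path in $H$ of duration $te^{\sqrt n}$ starting at that time. \qed

\end{document}
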